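# Orthonormal spline systems in $H^p$: a characterization for all $0<p\le1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every order $k\ge2$ and every $0<p\le1$, we characterize the knot sequences whose orthonormal spline system is a basis of $H^p[0,1]$, and those for which it is an unconditional basis. For arbitrary knots this was known for $p=1$. If $1/p$ is not an integer, every such basis is unconditional. For $p<1$ the criterion contains a condition on the B-spline Gram matrices. We show that this condition cannot be omitted in general, and we find the sharp mesh ratio that guarantees it for general Franklin systems.

## 1. Introduction

### Setting

Fix $k\ge2$. Let $\mathcal T=(t_n)_{n\ge2}$ be a dense sequence in $(0,1)$ in which each point occurs at most $k$ times. For $n\ge2$ put $M=n+k-1$ and arrange $t_2,\dots,t_n$ into the grid
$$\mathcal T_n:\quad 0=\tau_1=\dots=\tau_k<\tau_{k+1}\le\dots\le\tau_M<\tau_{M+1}=\dots=\tau_{M+k}=1 .$$
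Let $\mathcal S_n$ be the space of splines of order $k$ on $\mathcal T_n$, and let $P_n$ be the orthogonal projection onto it. Write $\Pi_r$ for the polynomials of degree less than $r$, and put $\mathcal S_1=\Pi_k$. The *orthonormal spline system* $(f_n)_{n\ge-k+2}$ consists of the first $k$ orthonormal polynomials, followed by unit vectors $f_n\in\mathcal S_n\ominus\mathcal S_{n-1}$, $n\ge2$.

We usually suppress $n$. For $0\le\ell\le k$ and $k-\ell+1\le i\le M$ put
$$D_i^\ell=[\tau_i,\tau_{i+\ell}],\qquad D_i=D_i^k,\qquad d_i=|D_i| .$$
The sequence $\mathcal T$ is *$\ell$-regular* (with parameter $\gamma$) if, in every grid, all $D_i^\ell$ have positive length and $\gamma^{-1}\le|D^\ell_{i+1}|/|D^\ell_i|\le\gamma$. No sequence is $\ell$-regular for $\ell\le0$.

The sequence is *quasi-dyadic* if, for each $\nu\ge1$, the points $t_n$ with $2^\nu<n\le2^{\nu+1}$ lie one in the interior of each knot interval of $\mathcal T_{2^\nu}$.

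### Previous results

* For dyadic knots, the $H^p$ theory goes back to Wojtaszczyk [19] and Sjölin–Strömberg [16, 17]. In particular, the system is an unconditional basis for $1/k<p\le1$.
* For $k=2$, quasi-dyadic knots and $1/2<p\le1$, Gevorkyan and Kamont [7] characterized the unconditional basis property by $1$-regularity.
* For arbitrary knots, $(f_n)$ is an unconditional basis of $L^p$, $1<p<\infty$ (Passenbrunner [13]).
* For arbitrary knots, $(f_n)$ is a basis of $H^1$ if and only if $\mathcal T$ is $k$-regular (Gevorkyan–Kamont [9]). It is an unconditional basis of $H^1$ if and only if $\mathcal T$ is $(k-1)$-regular (Gevorkyan–Kamont–Keryan–Passenbrunner [10]). The case $k=2$ is in [8].

Later work treats periodic systems [11, 12]. I know of no characterization for arbitrary knots and any $p<1$, even when $k=2$.

### New results

Let $N_1,\dots,N_M$ be the B-splines of $\mathcal S_n$, normalized to sum to $1$. Let $G=(\langle N_i,N_j\rangle)$ and $G^{-1}=(b_{ij})$. Consider the condition
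$$\sup_n\ \max_i\ d_i^{\,1-1/p}\sum_j|b_{ij}|\,d_j^{1/p}<\infty .\tag{$G_p$}$$
The sums are found by solving one banded linear system for each grid; see (2) below. Condition $(G_1)$ holds for every sequence, with a bound depending only on $k$. This is Shadrin's theorem [15]; see also [14].

**Theorem 1.** *Let $k\ge2$ and $0<p\le1$.*

*(a) $(f_n)$ is a basis of $H^p[0,1]$ if and only if $\mathcal T$ is $(k+1-\lceil1/p\rceil)$-regular and satisfies $(G_p)$.*

*(b) $(f_n)$ is an unconditional basis of $H^p[0,1]$ if and only if $\mathcal T$ is $(k-\lfloor1/p\rfloor)$-regular and satisfies $(G_p)$. In this case, for $f=\sum c_nf_n\in H^p$,*
$$\|f\|_{H^p}\sim\Big\|\Big(\sum c_n^2f_n^2\Big)^{1/2}\Big\|_{L^p}.$$

The main theorem of [10] is the case $p=1$ of (b). We do not use it in the proof.

**Corollary 2.**

1. *If $1/p\notin\mathbb N$ and $(f_n)$ is a basis of $H^p$, then it is an unconditional basis.*
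2. *$(f_n)$ is an unconditional basis of $H^p$ if and only if it is a basis of $H^r$ for some $r<p$.*
3. *If $\mathcal T$ is $(k-1)$-regular with parameter $\gamma$, then $(f_n)$ is an unconditional basis of $H^p$ for all $p\in[p_0,1]$, where $p_0=p_0(k,\gamma)<1$.*
4. *For quasi-dyadic sequences, $(G_p)$ can be deleted from both parts of Theorem 1.*

In general, $(G_p)$ cannot be deleted.

**Theorem 3.**

*(a) For every $k\ge2$ and $p<1$ there is a $1$-regular sequence whose system is not a basis of $H^p$.*

*(b) Let $k=2$, $\gamma\ge2$ and $1/2\le p\le1$. All $1$-regular sequences with parameter $\gamma$ give bases of $H^p$ if and only if*
$$\gamma^{1/p}<\kappa(\gamma):=1+\gamma+\sqrt{1+\gamma+\gamma^2}.$$
*These bases are unconditional exactly when $p>1/2$.*

*(c) Let $k=2$ and $1/2<p<1$. There are a $1$-regular sequence $(t_n)$ and a bi-Lipschitz homeomorphism $\Phi$ of $[0,1]$ such that $(\Phi(t_n))$ gives an unconditional basis of $H^p$, while $(t_n)$ does not give a basis.*

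Regularity conditions are invariant under bi-Lipschitz maps. Part (c) shows that no criterion with this invariance can describe the case $p<1$ in general.

## 2. Preliminaries

Throughout,
$$s=1/p-1,\qquad m=\lfloor1/p\rfloor,\qquad\text{so that}\quad m-1\le s<m .$$
The regularity orders in Theorem 1 are $k-\lceil s\rceil$ and $k-m$. Implied constants may depend on $k$, $p$ and the constants in the hypotheses, but never on the grid or on an atom.

### Splines

Let $N_i^\ell$ be the B-spline of order $\ell$ with knots $\tau_i,\dots,\tau_{i+\ell}$. We use the following standard facts; see [5, Ch. 5] and [10, §3].

**(B1)** Suppose all $D_i^\ell$ have positive length. As distributions on $(0,1)$,
$$\Big(\sum_i c_iN_i^\ell\Big)'=\sum_{i=k-\ell+2}^M(c_i-c_{i-1})\mu_i ,$$
where $\mu_i$ is a probability measure on $D_i^{\ell-1}$. It has density $(\ell-1)N_i^{\ell-1}/|D_i^{\ell-1}|$ if $|D_i^{\ell-1}|>0$, and is a point mass otherwise. These point masses lie at distinct interior points.

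**(B2)** If $|D_i^\ell|>0$ and $I$ is a longest knot interval in $D_i^\ell$, then $|c_i|\lesssim\|\sum_jc_jN_j^\ell\|_{L^\infty(I)}$.

**(B3)** $(-1)^{i+j}b_{ij}\ge0$, and $b_{ii}\ge1/G_{ii}\ge1/d_i$.

The projection is given by
$$P_nF=\sum_{i,j}b_{ij}\langle F,N_i\rangle N_j .\tag{1}$$
Put $u_i=\sum_j|b_{ij}|d_j^{1/p}$. By (B3),
$$\sum_jG_{ij}(-1)^ju_j=(-1)^id_i^{1/p},\qquad u_i\ge d_i^s .\tag{2}$$
Condition $(G_p)$ says that $u_i\lesssim d_i^s$.

For $1\le\ell\le\ell'\le k$, the interval $D_j^{\ell'}$ is the union of those $D_i^\ell$ with $j\le i\le j+\ell'-\ell$ that are defined. Hence $\ell$-regularity implies $\ell'$-regularity, and
$$|D_i^{\ell'}|\sim d_j\qquad(|i-j|\le2k).\tag{3}$$

### Hardy spaces

An *atom on an interval* $\Gamma\subset[0,1]$ is a function $a$ supported in $\Gamma$ with $\|a\|_\infty\le|\Gamma|^{-1/p}$ and $a\perp\Pi_m$. Polynomials in $\Pi_m$ bounded by $1$ are also called atoms. Let $\Lambda$ be the space of $\varphi\in L^1$ for which
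$$\|\varphi\|_\Lambda=\sup_{a\text{ atom}}|\langle a,\varphi\rangle|<\infty .$$
This is BMO for $p=1$ and a Hölder–Zygmund space for $p<1$. It contains the smooth functions and is contained in $L^2$. By $L^1$–$L^\infty$ duality,
$$\inf_{Q\in\Pi_m}\|\varphi-Q\|_{L^1(\Gamma)}\le|\Gamma|^{1/p}\|\varphi\|_\Lambda .\tag{4}$$

The space $H^p=H^p[0,1]$ consists of the functionals $f=\sum c_ja_j$ on $\Lambda$, where the $a_j$ are atoms and $\sum|c_j|^p<\infty$. Put $\|f\|_{H^p}^p=\inf\sum|c_j|^p$. This quantity is subadditive, and $H^p$ is complete. We use two standard facts [2, 18].

**(H1)** $L^2$ embeds continuously and densely in $H^p$. If $F\in L^2$ is supported in $\Gamma$ and $F\perp\Pi_m$, then $\|F\|_{H^p}\lesssim|\Gamma|^{1/p-1/2}\|F\|_2$.

**(H2)** $\|F\|_{L^p}\lesssim\|F\|_{H^p}$ for $F\in L^2$.

The next lemma is the interval version of the molecular estimate in [18].

**Lemma 4.** *Let $\sigma>s$, $\delta>0$ and $x_0\in[0,1]$. Suppose $F\perp\Pi_m$, $\|F\|_2\le\delta^{1/2-1/p}$, and*
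$$|F(x)|\le\delta^{\sigma-s}|x-x_0|^{-1-\sigma}\qquad(|x-x_0|\ge\delta).$$
*Then $\|F\|_{H^p}\le C(p,\sigma)$.*

*Proof.* By (H1) we may assume $\delta<1$. Let $\Gamma_j=[0,1]\cap[x_0-2^j\delta,x_0+2^j\delta]$ for $0\le j\le J$, where $J$ is least with $2^J\delta\ge1$. Let $Q_j$ be the orthogonal projection of $F$ onto $\Pi_m\mathbf 1_{\Gamma_j}$, and put $F_j=F\mathbf 1_{\Gamma_j}-Q_j$. Then $F_J=F$, and $\|F_0\|_{H^p}\lesssim1$ by (H1).

For integers $0\le r<m$ we have $r<\sigma$, so
$$\Big|\int_{\Gamma_j}F(x)(x-x_0)^r\,dx\Big|=\Big|\int_{[0,1]\setminus\Gamma_j}F(x)(x-x_0)^r\,dx\Big|\lesssim\delta^{\sigma-s}(2^j\delta)^{r-\sigma}.$$
Thus $\|Q_j\|_\infty\lesssim2^{-j(\sigma-s)}|\Gamma_j|^{-1/p}$. Therefore $F_j-F_{j-1}$ is $C2^{-j(\sigma-s)}$ times an atom on $\Gamma_j$. Sum the $p$-th powers. ∎

For a finite index set $A$ put $P_AF=\sum_{n\in A}\langle F,f_n\rangle f_n$.

**Lemma 5.** *$(f_n)$ is a basis of $H^p$ if and only if $\|P_na\|_{H^p}$ is bounded over all $n$ and all atoms $a$. It is an unconditional basis if and only if $\|P_Aa\|_{H^p}$ is bounded over all finite $A$ and all atoms $a$.*

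*Proof.* Suppose $(f_n)$ is a basis. Its coefficient functionals are continuous, so by (H1) they agree with $\langle\cdot,f_n\rangle$ on $L^2$. Both bounds are therefore necessary, by the uniform boundedness principle.

Conversely, either bound implies $f_n\in\Lambda$ for all $n$. The projections are then defined on $H^p$, act termwise on atomic decompositions, and are uniformly bounded. The span of $(f_n)$ is dense by (H1), which finishes the proof. ∎

## 3. Self-improvement of $(G_p)$

Let $d_{ij}$ be the length of the convex hull of $D_i\cup D_j$.

**Proposition 6.** *Suppose $\mathcal T$ is $k$-regular with parameter $\gamma$ and satisfies $(G_p)$. There are $\sigma\in(s,m)$ and $q\in(0,1)$, depending only on $k,p,\gamma$ and the constant in $(G_p)$, such that*
$$|b_{ij}|\lesssim q^{|i-j|}\,\frac{(d_id_j)^\sigma}{d_{ij}^{1+2\sigma}} .\tag{5}$$
*Consequently $(G_r)$ holds whenever $1/(1+\sigma)\le r\le1$.*

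*Proof.* The first step is a form of Demko's principle [4] for band matrices. Put $\widetilde G_{ij}=d_i^{-1-s}G_{ij}d_j^s$. These entries vanish for $|i-j|\ge k$, and they are bounded by $k$-regularity. The inverse has entries $d_i^{-s}b_{ij}d_j^{1+s}$, so $(G_p)$ says that it is uniformly bounded on $\ell^\infty$.

Fix $j$ and let $Z=\operatorname{diag}(e^{\eta|i-j|})_i$ with $0<\eta\le1$. Then $\|Z\widetilde GZ^{-1}-\widetilde G\|_{\infty}\lesssim\eta$. For a small fixed $\eta$, the Neumann series gives $\|Z\widetilde G^{-1}Z^{-1}\|_\infty\lesssim1$. Its $(i,j)$ entry yields, with $q_1=e^{-\eta}$,
$$|b_{ij}|\lesssim q_1^{|i-j|}d_i^sd_j^{-1-s}.\tag{6}$$

Next let $i\le l<j$, and let $X$ be the coordinate projection onto the indices greater than $l$. Take the $(i,j)$ entry of
$$G^{-1}X-XG^{-1}=G^{-1}(XG-GX)G^{-1}.$$
On the left it is $b_{ij}$. The $(\mu,\nu)$ entry of $XG-GX$ vanishes unless $|\mu-l|,|\nu-l|<k$, and then it is $O(d_l)$. Applying (6) to $b_{i\mu}$ and to $b_{j\nu}=b_{\nu j}$ gives
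$$|b_{ij}|\lesssim q_1^{j-i}(d_id_j)^sd_l^{-1-2s}.$$
Choose $l\in[i,j)$ with $d_l$ maximal. Then $d_{ij}\lesssim(j-i)d_l$. For a fixed $q_2\in(q_1,1)$ we obtain
$$|b_{ij}|\lesssim q_2^{|i-j|}(d_id_j)^sd_{ij}^{-1-2s}.$$
By symmetry and (6), this holds for all $i,j$.

Finally, $d_{ij}^2/(d_id_j)\le(2\gamma)^{2|i-j|}$. Choose $\sigma\in(s,m)$ so close to $s$ that $q=q_2(2\gamma)^{2(\sigma-s)}<1$. This proves (5). For $0\le\theta\le\sigma$, (5) gives $|b_{ij}|d_j^{1+\theta}d_i^{-\theta}\lesssim q^{|i-j|}$, which proves the last assertion. ∎

## 4. Necessity in Theorem 1(a)

For $p=1$, necessity is contained in [9] and [15]. Let $s>0$ and suppose $(f_n)$ is a basis of $H^p$. By Lemma 5 and self-adjointness,
$$\|P_n\varphi\|_\Lambda\lesssim\|\varphi\|_\Lambda .$$
We apply this to one test function for each grid. No regularity is assumed.

**Step 1: an alternating spline.** Let $I_j$ be a longest knot interval in $D_j$. By (B2), the coefficient of $N_j$ is a uniformly bounded functional on $\Pi_k\subset L^\infty(I_j)$. Represent it by a polynomial times a fixed nonnegative smooth bump rescaled to $I_j$. This gives a smooth function $\psi_j$, supported in the interior of $I_j$, with
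$$\langle\psi_j,N_i\rangle=\delta_{ij},\qquad\|\psi_j^{(r)}\|_\infty\lesssim d_j^{-1-r}\quad(0\le r\le m).$$

Put $\varphi=\sum_j(-1)^jd_j^{1/p}\psi_j$. A knot interval $I$ equals $I_j$ for at most $k$ indices $j$, and then $|I|\sim d_j$. Hence $\varphi\mathbf 1_I$ is smooth, and its $r$-th derivative is $O(|I|^{s-r})$ for $r\le m$.

Let $a$ be an atom on $\Gamma$ and put $\delta=|\Gamma|$, so that $\|a\|_1\le\delta^{-s}$. The knot intervals with $|I|\le\delta$ together contribute $O(1)$ to $\langle a,\varphi\rangle$. At most two longer knot intervals overlap $\Gamma$. By Taylor's formula, each contributes $O(\delta^{m-s}|I|^{s-m})=O(1)$. Since also $\|\varphi\|_\infty\lesssim1$, we have $\|\varphi\|_\Lambda\lesssim1$. By (1) and (B3),
$$g:=P_n\varphi=\sum_i(-1)^iu_iN_i,\qquad\|g\|_\Lambda\lesssim1 .$$

From (4) and the equivalence of norms on polynomials,
$$\|g^{(m)}\|_{L^\infty(I)}\lesssim|I|^{s-m}\quad\text{on each knot interval }I.\tag{7}$$
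Apply (4) also to $[x-\varepsilon,x+\varepsilon]$, where $x$ is an interior knot and $\varepsilon$ is small, and use the equivalence of norms on each half. The jump of $g^{(r)}$ at $x$ is then $O(\varepsilon^{s-r})$. Thus, for integers $r\ge0$,
$$g^{(r)}\text{ has no jumps if }r<s,\text{ and has jumps of size }O(1)\text{ if }r=s.\tag{8}$$

**Step 2: differentiation.** Put $r_0=\lceil s\rceil$ and $\ell=k-r_0$. We claim that for $0\le r\le r_0$ we have $r\le k-1$, all $D_i^{k-r}$ have positive length, and
$$g^{(r)}=\sum_{i=r+1}^M(-1)^iu_{i,r}N_i^{k-r}\qquad\text{with }u_{i,r}>0 .$$
This is true for $r=0$. Suppose it holds for some $r<r_0$. If some $D_i^{k-r-1}$ were a point, (B1) would give a jump of $g^{(r)}$ of size $u_{i,r}+u_{i-1,r}>0$, contrary to (8). So all these intervals have positive length. In particular $k-r-1\ge1$, and (B1) gives
$$u_{i,r+1}=(k-r-1)\frac{u_{i,r}+u_{i-1,r}}{|D_i^{k-r-1}|}.$$
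This proves the claim.

Since $D_i^{k-r}\subset D_j$ for $i-r\le j\le i$, the recursion gives $u_{i,r}\ge u_jd_j^{-r}$ for these $j$. Keeping the last denominator unchanged, we get
$$u_{i,r_0}\ge\frac{u_j}{d_j^{\,r_0-1}|D_i^\ell|}\qquad(i-r_0\le j\le i).\tag{9}$$

**Step 3: the upper bound.** We show that
$$u_{i,r_0}\lesssim|D_i^\ell|^{s-r_0}.\tag{10}$$
If $s$ is not an integer, then $r_0=m$, and (10) follows from (7) and (B2).

If $s$ is an integer, then $r_0=s=m-1$, and we have $u_{i,s}+u_{i-1,s}\lesssim1$ for $s+2\le i\le M$. Indeed, when $|D_i^{\ell-1}|=0$ this is (8). Otherwise (B1), (B2) and (7) give
$$\frac{u_{i,s}+u_{i-1,s}}{|D_i^{\ell-1}|}\lesssim\frac1{|D_i^{\ell-1}|}.$$
Since $M\ge k+1\ge s+2$, every $u_{i,s}$ occurs in such a pair. So (10) holds in this case too.

Combining (2), (9) and (10) gives
$$1\le\frac{u_j}{d_j^s}\lesssim\Big(\frac{|D_i^\ell|}{d_j}\Big)^{s-r_0+1}\le1\qquad(r_0+1\le i\le M,\ \ i-r_0\le j\le i).$$
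Every index $j$ occurs here, so $(G_p)$ holds. The exponent is positive, so also $|D_i^\ell|\sim d_j$. As $r_0\ge1$, this gives $|D_i^\ell|\sim d_i\sim|D_{i+1}^\ell|$. Hence $\mathcal T$ is $\ell$-regular. ∎

## 5. Sufficiency in Theorem 1

Both sets of hypotheses imply $k$-regularity and $m\le k$. Fix $\sigma$ and $q$ from Proposition 6. Polynomial atoms are orthogonal to every $f_n$ with $n\ge2$, so they cause no difficulty in Lemma 5.

Let $a$ be an atom on $\Gamma$, let $\delta=|\Gamma|$, and fix $x_0\in\Gamma$. If $\mathcal T$ is $(k-r)$-regular, where $0\le r\le m$, then (B1) and (3) show that $N_j\in W^{r,\infty}(0,1)$ and $\|N_j^{(r)}\|_\infty\lesssim d_j^{-r}$. Taylor's formula and $\|a\|_1\le\delta^{-s}$ then give
$$|\langle a,N_j\rangle|\lesssim\delta^{-s}\min\{1,(\delta/d_j)^r\}.\tag{11}$$

### The basis property

In the grid $\mathcal T_n$, put
$$\mathcal I=\{i:D_i\cap\Gamma\ne\emptyset\},\qquad R_n=\max\Big\{\delta,\ \max_{i\in\mathcal I}d_i\Big\}.$$

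**Lemma 7.** *If $\mathcal T$ is $(k-\lceil s\rceil)$-regular and satisfies $(G_p)$, then*
$$|P_na(x)|\lesssim R_n^{-1/p}\big(1+|x-x_0|/R_n\big)^{-1-\sigma}.$$

*Proof.* Write $R=R_n$. We first show that $|\langle a,N_i\rangle|\lesssim R^{-1/p}d_i$ for $i\in\mathcal I$. The set $\mathcal I$ consists of consecutive indices.

If $\#\mathcal I\le2k$, the intervals $D_i$, $i\in\mathcal I$, have comparable lengths and cover $\Gamma$. So $d_i\sim R$, and (11) with $r=\lceil s\rceil$ gives $|\langle a,N_i\rangle|\lesssim d_i^{-s}\sim R^{-1/p}d_i$.

If $\#\mathcal I>2k$, all these intervals except possibly the first $k$ and the last $k$ lie in $\Gamma$. So $R\sim\delta$, and we use $|\langle a,N_i\rangle|\le\delta^{-1/p}d_i$.

For $x\in D_j$ and $i\in\mathcal I$ we have $d_{ij}\ge\max\{d_i,|x-x_0|-R\}$. Hence $d_i/d_{ij}\le3R/(R+|x-x_0|)$. By (5),
$$\sum_{i\in\mathcal I}|b_{ij}|d_i\lesssim\sum_{i\in\mathcal I}q^{|i-j|}(d_i/d_{ij})^{1+\sigma}\lesssim(1+|x-x_0|/R)^{-1-\sigma}.$$
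Now apply (1) and $\sum_jN_j=1$. ∎

Since $\Pi_m\subset\mathcal S_n$, we have $P_na\perp\Pi_m$. Lemmas 4 and 7 give $\|P_na\|_{H^p}\lesssim1$. By Lemma 5, Theorem 1(a) is proved.

### Unconditionality

Assume now that $\mathcal T$ is $(k-m)$-regular and satisfies $(G_p)$. For $n\ge2$ write $t_n=\tau_{i_0}$ in $\mathcal T_n$, and put
$$h_n=\min\{d_i:i_0-k\le i\le i_0\}.$$
For $i$ outside this range, $N_i\in\mathcal S_{n-1}$, so $\langle f_n,N_i\rangle=0$. For $i$ inside it, we have $t_n\in D_i$, $d_i\sim h_n$ and $|\langle f_n,N_i\rangle|\le d_i^{1/2}$. Applying (1) to $f_n$ and using (5), we obtain
$$|f_n(x)|\lesssim\frac{h_n^{1/2+\sigma}}{(h_n+|x-t_n|)^{1+\sigma}} .\tag{12}$$
Since $\sigma<m$, (11) with $r=m$ gives $d_j^\sigma|\langle a,N_j\rangle|\lesssim\delta^{\sigma-s}$. Only those $j$ for which $D_j$ meets $\Gamma$ contribute to $\langle a,f_n\rangle$. The same expansion therefore gives
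$$|\langle a,f_n\rangle|\lesssim\frac{\delta^{\sigma-s}\,h_n^{1/2+\sigma}}{(h_n+\operatorname{dist}(t_n,\Gamma))^{1+2\sigma}} .\tag{13}$$

For every interval $I$,
$$\#\{n:t_n\in I,\ h_n>|I|\}\le k .\tag{14}$$
Otherwise take $k+1$ such indices and let $n$ be the largest. Then $I$ contains $k+1$ consecutive knots of $\mathcal T_n$ including $\tau_{i_0}$. So $h_n\le|I|$, a contradiction.

For $h\in\{2^{-1},2^{-2},\dots\}$ put $\mathcal N_h=\{n\ge2:h<h_n\le2h\}$. By (14), for $\beta>1$ and $R\ge h$,
$$\sum_{n\in\mathcal N_h}(1+|t_n-x_0|/R)^{-\beta}\lesssim_\beta R/h .\tag{15}$$

**Lemma 8.** *Let $\delta>0$ and $x_0\in[0,1]$. Let $A$ be a finite set of indices $n\ge2$ with $h_n\le\delta$ and $|t_n-x_0|\le2\delta$. Then*
$$\Big\|\sum_{n\in A}c_nf_n\Big\|_{H^p}\lesssim\delta^{1/p-1/2}\Big(\sum_{n\in A}c_n^2\Big)^{1/2}.$$
*In particular, $\|f_n\|_{H^p}\lesssim h_n^{1/p-1/2}$.*

*Proof.* Normalize $F=\sum_Ac_nf_n$ so that $\|F\|_2=\delta^{1/2-1/p}$. By (14), $\#(A\cap\mathcal N_h)\lesssim\delta/h$, so $\sum_Ah_n^{1+2\sigma}\lesssim\delta^{1+2\sigma}$. For $|x-x_0|\ge4\delta$, Cauchy–Schwarz and (12) give
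$$|F(x)|\lesssim\delta^{1/2-1/p}\,\delta^{1/2+\sigma}|x-x_0|^{-1-\sigma}=\delta^{\sigma-s}|x-x_0|^{-1-\sigma}.$$
Also $F\perp\Pi_m$. Apply Lemma 4 with $4\delta$ in place of $\delta$. ∎

Return to the atom $a$, and let $A$ be any finite index set. The $k$ polynomial terms contribute $O(1)$ to $\|P_Aa\|_{H^p}^p$. So do the terms with $h_n\le\delta$ and $|t_n-x_0|\le2\delta$, taken together, by Lemma 8 and Bessel's inequality.

For any other $n\in\mathcal N_h$, we have $h_n+\operatorname{dist}(t_n,\Gamma)\gtrsim R+|t_n-x_0|$, where $R=\max(h,\delta)$. Use (13), Lemma 8, and (15) with $\beta=(1+2\sigma)p>1$. The sum of $|\langle a,f_n\rangle|^p\|f_n\|_{H^p}^p$ over these $n$ is at most a constant times
$$\big(\delta^{\sigma-s}h^{1/p+\sigma}R^{-1-2\sigma}\big)^p\,\frac Rh=\Big(\frac\delta R\Big)^{(\sigma-s)p}\Big(\frac hR\Big)^{\sigma p}.$$
The sum of these quantities over dyadic $h$ is bounded independently of $\delta$. Thus $\|P_Aa\|_{H^p}\lesssim1$, and $(f_n)$ is an unconditional basis.

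### The square function

By the basis property and monotone convergence, it suffices to treat finite sums $f=\sum c_nf_n$. Put $W=(\sum c_n^2f_n^2)^{1/2}$. Khinchin's inequality, (H2) and unconditionality give $\|W\|_p\lesssim\|f\|_{H^p}$.

For the converse we use the usual level-set argument (cf. [6]). The polynomial terms satisfy $|c_n|\lesssim\|W\|_p$, so we may assume that only indices $n\ge2$ with $c_n\ne0$ occur.

By (12) and $\|f_n\|_2=1$, there are constants $K\ge1$ and $c>0$ with the following property. If $I_n=(t_n-Kh_n,t_n+Kh_n)$, then
$$E_n=\{x\in I_n\cap[0,1]:|f_n(x)|\ge ch_n^{-1/2}\}$$
carries at least half of $\int f_n^2$. Hence $|E_n|\gtrsim h_n$.

Let $\Omega_j=\{W>2^j\}$ for $j\in\mathbb Z$. Let $A_j$ be the set of $n$ for which $j$ is the largest integer with $|E_n\cap\Omega_j|>|E_n|/2$. Put $U_j=\bigcup_{n\in A_j}I_n$. The weak type of the Hardy–Littlewood maximal operator gives $|U_j|\lesssim|\Omega_j|$. Moreover,
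$$\sum_{n\in A_j}c_n^2\lesssim\sum_{n\in A_j}\int_{E_n\setminus\Omega_{j+1}}c_n^2f_n^2\le4^{j+1}|U_j| .$$
Apply Lemma 8 on each component $V$ of $U_j$, and then Hölder's inequality:
$$\Big\|\sum_{n\in A_j}c_nf_n\Big\|_{H^p}^p\lesssim\sum_V|V|^{1-p/2}\Big(\sum_{n\in A_j,\ t_n\in V}c_n^2\Big)^{p/2}\lesssim2^{jp}|\Omega_j| .$$
Summing over $j$ gives $\|f\|_{H^p}\lesssim\|W\|_p$. ∎

## 6. Necessity in Theorem 1(b)

If $s$ is not an integer, the conditions in (a) and (b) coincide. So let $s\ge0$ be an integer and put $\ell=k-s$. By (a), we may assume that $\ell\ge1$, that $\mathcal T$ is $\ell$-regular, and that $(G_p)$ holds. Suppose $\mathcal T$ is not $(\ell-1)$-regular. We show that the basis is conditional. As in [8, 10], we place an atom at a cluster of knots.

Choose a function $\alpha$ on $[-1,1]$ with
$$|\alpha|\le2^{-1/p},\qquad\alpha\perp\Pi_{s+1},\qquad\int\alpha(u)u_+^s\,du>0 ,$$
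where $u_+^0=\mathbf 1_{u\ge0}$. This is possible because $u_+^s$ is not a polynomial. There are $c,v_0>0$ such that
$$\int\alpha(u)(u-v)_+^s\,du\ge c\qquad(0\le v\le v_0).\tag{16}$$

Fix $L\in\mathbb N$, and let $\theta\in(0,1)$ be a constant to be chosen below. The infimum of $|D_i^{\ell-1}|/d_i$ over all grids and indices is zero, since otherwise $k$-regularity would imply $(\ell-1)$-regularity. For a small $\eta>0$, choose a grid $\mathcal T_{n_0}$ and an index $i$ with $|D_i^{\ell-1}|\le\eta d$, where $d=d_i$. Put $x_0=\tau_i$ and $\varepsilon=\eta d/v_0$.

By (3), for small $\eta$,
$$x_0\ge|D_{i-1}^\ell|-|D_i^{\ell-1}|\gtrsim d,\qquad1-x_0\ge|D_i^\ell|\gtrsim d .$$
We take $\eta$ so small that $\Gamma=[x_0-\varepsilon,x_0+\varepsilon]\subset[0,1]$ and $|\Gamma|\le\theta^{2L}d$. Then $a(x)=\varepsilon^{-1/p}\alpha((x-x_0)/\varepsilon)$ is an atom on $\Gamma$.

Let $\mu_i$ be the probability measure on $D_i^{\ell-1}$ from (B1), and define
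$$\chi(x)=\int(x-y)_+^s\,d\mu_i(y).$$
Its $s$-th derivative is $s!\sum_{j\ge i}N_j^\ell$, so $\chi\in\mathcal S_{n_0}$. Also $0\le\chi(x)\le|x-x_0|^s$. By (16),
$$\langle P_na,\chi\rangle=\langle a,\chi\rangle\ge c\qquad(n\ge n_0).\tag{17}$$

Consider the numbers $R_n$ of Lemma 7 for this atom. We have $R_{n_0}\ge d$, and $R_n=|\Gamma|$ for large $n$ by density. Each B-spline support of $\mathcal T_n$ is a union of at most two consecutive supports of $\mathcal T_{n+1}$. Hence $R_{n+1}\gtrsim R_n$.

For $1\le j\le2L$ put $\rho_j=\theta^jd$, and let $n_j$ be the first $n\ge n_0$ with $R_n\le\rho_j$. Then $n_1\le\dots\le n_{2L}$ and $R_{n_j}\sim\rho_j$. By Lemma 7, the functions $F_j=P_{n_j}a$ satisfy
$$|F_j(x)|\le C\rho_j^{-1/p}(1+|x-x_0|/\rho_j)^{-1-\sigma},\tag{18}$$
with $C$ independent of $\theta$ and $L$.

Since $\sigma>s$, the function $|u|^s(1+|u|)^{-1-\sigma}$ is integrable on $\mathbb R$. So there is $K>1$, independent of $\theta$ and $L$, such that the integral of $|F_j|\chi$ outside
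$$E_j=\{x\in[0,1]:\rho_j/K\le|x-x_0|\le K\rho_j\}$$
is at most $c/2$. By (17), $\int_{E_j}|F_j|\ge\frac c2(K\rho_j)^{-s}$. Hence
$$\int_{E_j}|F_j|^p\ge\|F_j\|_\infty^{p-1}\int_{E_j}|F_j|\ge c_1>0 ,$$
with $c_1$ independent of $j$, $\theta$ and $L$.

If $\theta<K^{-2}$, the sets $E_j$ are disjoint, and (18) gives
$$\sum_{j'\ne j}\int_{E_{j'}}|F_j|^p\le C^p\int_{\{|u|\le K\theta\}\cup\{|u|\ge1/(K\theta)\}}(1+|u|)^{-(1+\sigma)p}\,du .$$
As $(1+\sigma)p>1$, we can fix $\theta$, independently of $L$, so that the right side is at most $c_1/2$. Then
$$\Big\|\sum_{j=1}^{2L}(-1)^jF_j\Big\|_p^p\ge\sum_j\int_{E_j}|F_j|^p-\sum_j\sum_{j'\ne j}\int_{E_{j'}}|F_j|^p\ge c_1L .$$
The alternating sum equals $P_Aa$, where $A$ is the set of integers in $\bigcup_{j=1}^L(n_{2j-1},n_{2j}]$. Since $L$ is arbitrary, (H2) and Lemma 5 show that the basis is conditional. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

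Part 1 is immediate from Theorem 1.

For part 2, note that $r<p$ implies $\lceil1/r\rceil\ge\lfloor1/p\rfloor+1$, with equality when $r$ is close to $p$. By Proposition 6, for $k$-regular sequences $(G_p)$ passes to all larger exponents up to $1$ and to slightly smaller ones. Now apply Theorem 1.

For part 3, apply Proposition 6 with $p=1$, using Shadrin's theorem. This gives $\sigma=\sigma(k,\gamma)\in(0,1)$. Take $p_0=1/(1+\sigma)>1/2$ and apply Theorem 1(b).

For part 4, it suffices to show that a $k$-regular quasi-dyadic sequence satisfies every $(G_p)$. Let $\omega_n(x)$ be the largest length of a support $D_i\ni x$ in $\mathcal T_n$. All such lengths are comparable. For $2^\nu\le n\le2^{\nu+1}$, each support of $\mathcal T_{2^\nu}$ is a union of at most $k+1$ consecutive supports of $\mathcal T_n$. So $\omega_n\sim\omega_{2^\nu}$.

Suppose at most $2^\mu$ knots of $\mathcal T_n$ lie strictly between $x$ and $y$. Old and new knots alternate in each complete generation. So at most one knot of $\mathcal T_{2^{\nu'}}$ lies strictly between $x$ and $y$, where $\nu'=\max(1,\nu-\mu)$. Hence $\omega_{2^{\nu'}}(x)\sim\omega_{2^{\nu'}}(y)$, and therefore $\omega_n(x)\le C^{\mu+1}\omega_n(y)$.

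It follows that $d_j\lesssim(1+|i-j|)^Bd_i$ for some constant $B$. Estimate (6) for $p=1$ reads $|b_{ij}|d_j\lesssim q_1^{|i-j|}$. These two bounds give $(G_p)$ for every $p$. ∎

## 8. Proof of Theorem 3

### A sequence with long geometric runs

For $\gamma\ge2$ define a sequence $\mathcal T^\gamma$ as follows. Start with $t_2=1/2$. At the beginning of stage $L=1,2,\dots$, the first two knot intervals have a common length $h$. Insert $h\gamma^{-1},\dots,h\gamma^{-L}$, in this order. Then repeatedly bisect a longest knot interval, until the leftmost interval has been bisected.

Each stage is finite and ends with mesh at most $h\gamma^{-L}$. So the sequence is dense. The geometric insertions create the adjacent length ratios $\gamma-1$, $\gamma$ and $\gamma/(\gamma-1)$. Bisecting a longest interval keeps all adjacent ratios in $[1/\gamma,\gamma]$. Thus $\mathcal T^\gamma$ is $1$-regular with parameter $\gamma$.

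For the B-splines of order $k$ on the knots $(\gamma^j)_{j\in\mathbb Z}$, the numbers $g_\nu=\langle N_i,N_{i+\nu}\rangle/d_i$ do not depend on $i$. Put
$$\mathcal E_\gamma(z)=\sum_{|\nu|<k}g_\nu(-z)^\nu .$$

**Lemma 9.** *If $\mathcal T^\gamma$ satisfies $(G_p)$, then $\mathcal E_\gamma(\gamma^s)>0$.*

*Proof.* Take the grid just after the geometric insertions of stage $L$. The numbers $x_i=u_i/d_i^s$ are positive and bounded uniformly in $L$. For $L-O(1)$ consecutive indices $i$, equation (2) reads
$$\sum_\nu g_\nu(-\gamma^s)^\nu x_{i+\nu}=1 .$$
Summing over these $i$ gives $\mathcal E_\gamma(\gamma^s)\sum_ix_i=L+O(1)$. Take $L$ large. ∎

### Part (a)

Scale the geometric knots so that $\tau_{i+k}=1$, and let $\gamma\to\infty$. Then $d_i\to1$. On $[1/\gamma,1]$ we have $N_j=0$ for $j<i$, and
$$N_i(x)=(1-x)^{k-1}\prod_{\nu=1}^{k-1}(1-\gamma^{-\nu})^{-1}.$$
By (B1), the function $\sum_{j\ge i+2}N_j$ has derivative at most $(k-1)/(\gamma-1)$. It vanishes near $0$, so it tends to $0$ on $[0,1]$. Hence $N_{i+1}(x)\to1-(1-x)^{k-1}$ on $(0,1)$. Integrating, we find
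$$\mathcal E_\gamma(z)\longrightarrow\frac1{2k-1}\Big(1-\frac{k-1}k\,z\Big).$$
The limit is negative at $z=3$.

Given $p<1$, choose $\gamma$ with $\mathcal E_\gamma(3)<0$ and $\gamma^s\ge3$. Choose $r\in[p,1)$ with $\gamma^{1/r-1}=3$. By Lemma 9, $\mathcal T^\gamma$ fails $(G_r)$. By Proposition 6, it fails $(G_p)$. Theorem 1(a) finishes the proof. ∎

### Part (b)

We use transfer matrices, as in the classical analysis of cubic splines vanishing at the knots [1]. Related mesh restrictions for Sobolev stability appear in [3].

Let $k=2$ and let the knots be simple. Put $\lambda_j=\tau_{j+1}-\tau_j$, and $\rho_j=\lambda_{j+1}/\lambda_j$ for $2\le j\le M$. Then $G_{jj}=(\lambda_j+\lambda_{j+1})/3$ and $G_{j-1,j}=\lambda_j/6$.

Fix $i$, and put $v_j=|b_{ij}|$, $v_{M+1}=0$ and $w_j=(v_j,\,2v_j-v_{j+1})^{\mathsf T}$. By (B3), the equations $\sum_\mu G_{j\mu}b_{\mu i}=0$ for $i<j\le M$ become
$$w_{j-1}=T(\rho_j)w_j,\qquad T(\rho)=\begin{pmatrix}2&\rho\\3&2\rho\end{pmatrix}.\tag{19}$$
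Since $w_M\ge0$, all $w_j$ with $j\ge i$ are nonnegative. Hence $v_{j-1}\ge2v_j$ for $j>i$, and both coordinates of $w_j$ lie in $[v_j,2v_j]$ for $j\geq i$. The Perron eigenvalue of $T(\gamma)$ is $\kappa=\kappa(\gamma)$, the larger root of $x^2-2(1+\gamma)x+\gamma$.

Suppose $\mathcal T$ is $1$-regular with parameter $\gamma$. For $0<\rho\le\gamma$ we have $T(\rho)\ge(\rho/\gamma)^{1/p}T(\gamma)$ entrywise. So, for $j>i$,
$$w_i\ge(\lambda_j/\lambda_{i+1})^{1/p}\big(\gamma^{-1/p}T(\gamma)\big)^{j-i-1}w_{j-1}.$$
Pair this with a positive left Perron eigenvector. Since $v_i\lesssim1/d_i$ by $(G_1)$, we get
$$v_jd_j^{1/p}\lesssim(\gamma^{1/p}/\kappa)^{j-i}d_i^s .$$
Reflection gives the corresponding bound for $j<i$. Thus $\gamma^{1/p}<\kappa$ implies $(G_p)$.

Conversely, with $x=\gamma^{1/p}$,
$$6(1+\gamma)\,\mathcal E_\gamma(\gamma^s)=2(1+\gamma)-x-\gamma/x .$$
This is nonpositive for $x\ge\kappa$. In that case $\mathcal T^\gamma$ fails $(G_p)$, by Lemma 9. Part (b) now follows from Theorem 1. ∎

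At $p=1/2$ the condition reads $\gamma<(3+\sqrt5)/2$, the mesh ratio familiar from cubic spline interpolation [1].

### Part (c)

We have $2^{1/p}<\kappa(2)$, and $\kappa(\gamma)/\gamma\to2$ as $\gamma\to\infty$. So there is $\gamma>2$ with $\gamma^{1/p}=\kappa(\gamma)=\kappa$. As just shown, $\mathcal T^\gamma$ does not give a basis of $H^p$.

We first describe its grids. Let $H$ be the mesh of a grid, and call the knot intervals created by the geometric insertions of the current stage the *run*. Each grid consists of an initial segment of the run, followed by intervals with lengths in $[H/2,H]$.

To see this, suppose all lengths lie in $[h,2h]$ at the start of a stage. Intervals left over from earlier stages, and intervals created by bisection, have length at least $H/2$. The lengths in the run increase from left to right, so its unbisected intervals form an initial segment. The leftmost interval is bisected only when it is a longest one. At that moment the supposition is restored for the next stage.

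Define $\Phi$ on the interval $[h\gamma^{-L},h]$ belonging to stage $L$ as follows. Send $h\gamma^{-j}$ to $2h\gamma^{-j}$ for odd $j<L$, fix the other points $h\gamma^{-j}$ with $0\le j\le L$, and interpolate linearly. These intervals are disjoint for different stages. Let $\Phi$ be the identity elsewhere. Its slopes take finitely many positive values, so $\Phi$ is bi-Lipschitz, and the image sequence is $1$-regular.

In the image of a run, apart from boundedly many indices at its ends, the ratios $\rho_j$ alternate between
$$\rho'=\gamma\,\frac{\gamma-2}{2\gamma-1}\qquad\text{and}\qquad\rho''=\gamma\,\frac{2\gamma-1}{\gamma-2}.$$
These numbers are distinct and have product $\gamma^2$. The matrix $T(\rho')T(\rho'')$ has the same determinant as $T(\gamma)^2$. Its trace, $4+3(\rho'+\rho'')+4\gamma^2$, is strictly larger. So its Perron eigenvalue is $\widetilde\kappa^2$ for some $\widetilde\kappa>\kappa$.

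Fix an image grid and an index $i$. Let $l$ be the index of the first knot interval after the initial segment. We split the sum in $(G_p)$ into three ranges.

* For $j\le i$ we have $d_j\lesssim d_i$. By $(G_1)$, these terms contribute $O(d_i^s)$.
* For $i<j\le l$, (19) gives $v_j\lesssim\widetilde\kappa^{\,i-j}v_i$, while $d_j\lesssim\gamma^{j-i}d_i$. Hence $v_jd_j^{1/p}\lesssim(\kappa/\widetilde\kappa)^{j-i}d_i^s$.
* For $j\ge\max(i,l)$, the $d_j$ are mutually comparable and $v_{j+1}\le v_j/2$. This range contributes at most a constant times its first term, which is $O(d_i^s)$.

So the image sequence satisfies $(G_p)$. By Theorem 1(b), it gives an unconditional basis of $H^p$. ∎

## References

1. C. de Boor, On cubic spline functions that vanish at all knots, *Adv. Math.* 20 (1976), 1–17.
2. R. R. Coifman, G. Weiss, Extensions of Hardy spaces and their use in analysis, *Bull. Amer. Math. Soc.* 83 (1977), 569–645.
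3. M. Crouzeix, V. Thomée, The stability in $L_p$ and $W_p^1$ of the $L_2$-projection onto finite element function spaces, *Math. Comp.* 48 (1987), 521–532.
4. S. Demko, Inverses of band matrices and local convergence of spline projections, *SIAM J. Numer. Anal.* 14 (1977), 616–619.
5. R. A. DeVore, G. G. Lorentz, *Constructive Approximation*, Springer, 1993.
6. M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, *J. Funct. Anal.* 93 (1990), 34–170.
7. G. Gevorkyan, A. Kamont, On general Franklin systems, *Dissertationes Math.* 374 (1998).
8. G. Gevorkyan, A. Kamont, General Franklin systems as bases in $H^1[0,1]$, *Studia Math.* 167 (2005), 259–292.
9. G. Gevorkyan, A. Kamont, Orthonormal spline systems with arbitrary knots as bases in $H^1[0,1]$, *East J. Approx.* 14 (2008), 161–182.
10. G. Gevorkyan, A. Kamont, K. Keryan, M. Passenbrunner, Unconditionality of orthogonal spline systems in $H^1$, *Studia Math.* 226 (2015), 123–154; arXiv:1404.5493.
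11. L. Hakobyan, *Basis properties for orthogonal spline systems*, candidate thesis, Yerevan, 2025.
12. K. Keryan, M. Passenbrunner, Unconditionality of periodic orthonormal spline systems in $L^p$, *Studia Math.* 248 (2019), 57–91.
13. M. Passenbrunner, Unconditionality of orthogonal spline systems in $L^p$, *Studia Math.* 222 (2014), 51–86.
14. M. Passenbrunner, A. Shadrin, On almost everywhere convergence of orthogonal spline projections with arbitrary knots, *J. Approx. Theory* 180 (2014), 77–89.
15. A. Yu. Shadrin, The $L_\infty$-norm of the $L_2$-spline projector is bounded independently of the knot sequence: a proof of de Boor's conjecture, *Acta Math.* 187 (2001), 59–137.
16. P. Sjölin, J.-O. Strömberg, Basis properties of Hardy spaces, *Ark. Mat.* 21 (1983), 111–125.
17. P. Sjölin, J.-O. Strömberg, Spline systems as bases in Hardy spaces, *Israel J. Math.* 45 (1983), 147–156.
18. M. H. Taibleson, G. Weiss, The molecular characterization of certain Hardy spaces, *Astérisque* 77 (1980), 67–149.
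19. P. Wojtaszczyk, The Franklin system is an unconditional basis in $H_1$, *Ark. Mat.* 20 (1982), 293–300.
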